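\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title{Stable-Matching Voronoi Diagrams:\\ Lower Bounds for Exact Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{stable-matching Voronoi diagram} gives each of $n$ sites in the plane a cell of prescribed area, with sites and points both preferring nearer partners. Barequet, Eppstein, Goodrich, and Mamano construct it using a transcendental primitive with linearly many real arguments, and they ask for an algorithm whose primitives have constant size. We prove that there is none. An algorithm that may evaluate \emph{every} analytic function of fewer than $\lfloor n/2\rfloor-3$ variables, extract roots of polynomials of any degree, and run for any finite time still cannot decide whether two given cells touch, even when all areas equal one. This is an impossibility theorem of the kind sought in Hilbert's thirteenth problem, for an explicit decision problem. We also show that computing just the $n$ bounding radii takes $\Omega(n^2)$ time with arbitrary differentiable primitives of any size, when a primitive costs its number of arguments. Both bounds are unconditional.
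\end{abstract}

\section{Introduction}

The Voronoi diagram sends every point of the plane to its nearest site, with no limit on how much a site receives. Hoffman, Holroyd, and Peres~\cite{HHP} introduced a version with quotas. Each site has an \emph{appetite}, which is the area it must receive, and no site and point may prefer each other to their assigned partners. They showed that the resulting diagram is produced by the following process, which we take as the definition.

\begin{definition}
Circles grow at unit speed from all sites, starting at the same time. Each point is claimed by the first circle that reaches it, and a circle stops once the area it has claimed equals the appetite of its site. The \emph{cell} of a site is the closure of the set it claims, and its \emph{bounding radius} is the final radius of its circle. The cells form the \emph{stable-matching Voronoi diagram}.
\end{definition}

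Barequet et al.~\cite{BEGM} gave the first discrete algorithm for this diagram. Because a stopping radius solves a transcendental equation, they rely on a primitive that returns it, given a convex polygon and a set of disks. This primitive has $O(n)$ real arguments, whereas the usual primitives of computational geometry, such as orientation and in-circle tests, have $O(1)$. They close by asking for an algorithm with primitives of constant size.

The question would be empty for merely continuous primitives: by Kolmogorov's theorem~\cite{Kol}, continuous functions of one variable and addition generate every continuous function on a cube. We therefore take primitives to be analytic, and obtain piecewise analytic ones by branching. This still allows the exponential and trigonometric functions, every analytic special function of a few variables, and functions designed for this very problem.

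Nor does transcendence alone settle the matter. A single stopping radius can be compared with a given number by computing an area, which needs only $\arccos$. Two transcendental roots can sometimes be compared as well. For polynomials $P$ and $Q$ with many coefficients, a common solution of $e^R=P(R)$ and $e^R=Q(R)$ is a root of $P-Q$, so it can be detected by root extraction and one exponential. We show that no such elimination is possible for two stopping radii.

\subsubsection*{Related Work}

Galois theory rules out exact solutions by radicals for the Weber problem~\cite{Baj}, for weighted shortest paths~\cite{DC}, and for several kinds of graph drawings~\cite{BDEG}. Those obstructions disappear when roots of arbitrary degree are allowed, as they are here. Time lower bounds are known for algebraic computation trees~\cite{BO} and for trees with elementary transcendental gates~\cite{GV}.

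Hilbert's thirteenth problem~\cite{Hil} asks whether certain functions are compositions of functions of fewer variables. Its version for algebraic functions is still open~\cite{Kho}. For analytic superpositions there are negative results by Hilbert, Ostrowski~\cite{Ost}, and Stepanova~\cite{Ste}, all about evaluating a function. Closer to our setting, Randriambololona~\cite{Ran} constructs, by diagonalization, an analytic function whose graph cannot be defined from restricted analytic functions of fewer variables. Our example is explicit, and it \emph{is} definable from $\arccos$ with one quantifier, so it needs a different argument. Jaoui and Kirby~\cite{JK} study the differential algebra of implicit elementary functions, such as the solution of Kepler's equation.

We borrow several classical ideas. Examining the first step of a construction at which a function becomes algebraic is the usual route to irreducibility theorems, such as Nishioka's for the first Painlev\'e equation~\cite{Nis}. Separating logarithmic from exact differentials is central to the work of Ax~\cite{Ax}. Lemma~\ref{lem:alg} uses Siegel's method of auxiliary polynomials~\cite{Sie}. Bounding the size of a linear circuit by a transcendence degree is standard~\cite{BCS}.

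\subsubsection*{Our Contributions}

In Section~\ref{sec:model}, we define the model of computation. In Section~\ref{sec:geo}, we describe instances with unit appetites in which two cells touch exactly when the sum of two stopping radii passes a threshold.

In Section~\ref{sec:size}, we prove the main result, Theorem~\ref{thm:main}: deciding whether these cells touch requires a primitive with at least $\lfloor n/2\rfloor-3$ arguments. Thus, the linear size of the primitive in~\cite{BEGM} is necessary, even if only the combinatorial structure of the diagram is wanted.

In Section~\ref{sec:time}, we allow primitives of any size and prove an $\Omega(n^2)$ time bound for computing the bounding radii. The output has only $n$ numbers, so this does not follow from the quadratic examples of~\cite{BEGM}. We conclude in Section~\ref{sec:conc}.

\section{The Model of Computation}\label{sec:model}

\begin{definition}
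A \emph{computation tree} is a rooted tree, possibly infinite. Its leaves give answers. Every other node either branches on the sign of an earlier value or computes a new real value in one of these ways:
\begin{enumerate}
\item It reads an input or a real constant, or applies $+$, $-$, or $\times$ to earlier values.
\item It takes the $j$th real root of a polynomial of any degree whose coefficients are earlier values. The leading coefficient must be nonzero and the roots distinct. This includes division.
\item It applies a \emph{primitive}, which is an arbitrary real-analytic function on an open subset of $\RR^k$, to $k$ earlier values. We call $k$ its \emph{size}.
\end{enumerate}
Every input must reach a leaf after finitely many legal steps.
\end{definition}

Different nodes may use different primitives. Repeated roots, rounding, and indirect addressing can all be handled by branching. If we ignore the tests above it, each node computes an analytic function of the input on some open set.

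\begin{lemma}\label{lem:boundary}
Let $\sigma$ be real-analytic with nonzero gradient, and let its zero set $\Sigma$ be nonempty. Suppose that a computation tree gives one answer when $\sigma>0$ and another when $\sigma<0$. Then, for some $p\in\Sigma$, a node on the path of $p$ computes a function that vanishes on $\Sigma$ near $p$ but is not identically zero near $p$.
\end{lemma}

\begin{proof}
For each node, consider the points of $\Sigma$ where its function vanishes without vanishing on a neighborhood in $\Sigma$. They form a nowhere dense subset of $\Sigma$. There are countably many nodes, so by Baire's theorem some $p\in\Sigma$ avoids all these sets. If the lemma failed for $p$, every function tested on its path would be nonzero at $p$ or identically zero near $p$. All inputs near $p$ would then reach the same leaf, although $\sigma$ takes both signs near $p$.
\end{proof}

\section{The Geometry of Two Competing Cells}\label{sec:geo}

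Let $m\ge3$ and $\rho=1/\sqrt\pi$. Fix distinct unit vectors $e_1,\dots,e_m$ within $10^\circ$ of $(-1,0)$. Our instances have $2m+2$ sites, all with appetite $1$. The two main sites are $s=(0,0)$ and $s'=(\Delta,0)$, and the \emph{helpers} are $s+2b_je_j$ and $s'-2b'_je_j$ for $1\le j\le m$. The variables are $b,b'\in\RR^m$, with all coordinates slightly less than $\rho$. The constant $\Delta$, chosen below, is slightly more than $2\rho$.

For a radius $R$, put
\[
y_j=\sqrt{R^2-b_j^2},\quad G=\sum_j b_jy_j,\quad
\theta=\pi-\sum_j\arccos\frac{b_j}{R},\quad c=\theta+\frac{G}{R^2}.
\]
Write $y=(y_1,\dots,y_m)$ and $1/y=(1/y_1,\dots,1/y_m)$, and let $\partial_b$ be the gradient in $b$. Direct calculation gives
\begin{equation}\label{eq:id}
\partial_Rc=-\frac{2G}{R^3},\quad
\partial_bc=\frac{2y}{R^2},\quad
\partial_b\frac{G}{R^2}=\frac{2y}{R^2}-\frac1y,\quad
e^{\ii\theta}=-\prod_j\frac{b_j-\ii y_j}{R}.
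\end{equation}

Choose $\varepsilon>0$ small in terms of $m$. For $R\in[\rho,\rho+\varepsilon]$, the bisectors between $s$ and its helpers cut $m$ disjoint caps from the disk of radius $R$ around $s$. What remains has area $R^2c$. This area has derivative $2R\theta>0$ in $R$, and gradient $2y$ in $b$. It is less than $1$ at $R=\rho$, and it exceeds $1$ at $R=\rho+\varepsilon$ if the $b_j$ are close enough to $\rho$. Hence,
\[
R^2c(R,b)=1
\]
defines an analytic function $R=r(b)\in(\rho,\rho+\varepsilon)$, with $\partial_br=-y/(R\theta)$.

Fix such a point $b^0$ with distinct coordinates, and set $\Delta=2r(b^0)$. From now on, $b$ and $b'$ stay in a small neighborhood of $b^0$, real or complex. Let
\[
\sigma=r(b)+r(b')-\Delta,\qquad \Sigma=\{\sigma=0\}.
\]

\begin{lemma}\label{lem:touch}
The cells of $s$ and $s'$ are disjoint if $\sigma<0$, and they intersect if $\sigma>0$.
\end{lemma}

\begin{proof}
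Every helper has another helper within distance $\rho$. While both grow, it claims points only on its own side of their bisector, and by time $\rho+\varepsilon$ these have area less than $1$. Thus, no helper stops by that time. Until then, $s$ claims its disk minus the $m$ caps, except for any points taken by $s'$; the helpers of $s'$ are too far away to interfere. The same holds for $s'$.

If $\sigma<0$, the two circles stop at radii $r(b)$ and $r(b')$ without meeting. If $\sigma>0$, they grow at least to these radii, so they reach every point of the segment $ss'$ before any helper does. The two closed cells then cover the segment, and each contains an endpoint, so they intersect.
\end{proof}

\begin{observation}\label{obs:indep}
For fixed $b$, the functions $y_1,\dots,y_m$ of $R$ are linearly independent, since each has branch points $\pm b_j$ that the others lack. Equivalently, the vectors $y(R)$ span $\CC^m$ as $R$ ranges over any disk.
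\end{observation}

\section{Lower Bound on the Size of Primitives}\label{sec:size}

On $\Sigma$, the radius $r(b)$ is a transcendental function of the input. We will show that it remains transcendental over everything that small primitives can compute. On the other hand, any function that vanishes on $\Sigma$ reveals the radius through its derivatives.

\paragraph{Preliminaries.}
A holomorphic function on a small nonsingular piece of an irreducible algebraic variety is \emph{algebraic} if it satisfies a nonzero polynomial equation over the function field. We use three standard facts.
\begin{itemize}
\item[(F1)] Algebraic functions are closed under composition, differentiation, and restriction to algebraic subvarieties. An algebraic function that vanishes on a Zariski-dense subset is identically zero. (See~\cite[Chapter~8]{BCR}.)
\item[(F2)] If $v$ and $e^{\ii v}$ are both algebraic, then $v$ is constant. Indeed, on a complete algebraic curve $dv$ has no residues, while the logarithmic differential of a nonconstant function has one at each zero.
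\item[(F3)] Let $M$ be a field with a set of derivations, let $E$ be their common field of constants, and let $F$ be a subfield that they preserve. Then $F$ and $E$ are linearly disjoint over $F\cap E$. To see this, differentiate a shortest $F$-linear relation among elements of $E$ in which one coefficient is $1$.
\end{itemize}

\subsection{The Area Has No Algebraic Substitute}

Let $B$ be a small complex submanifold of $\CC^m$ through a point $b^*$ near $b^0$. Let $R$ range over a small disk around a point $R^*$ near $r(b^0)$.

We call a function of $(R,b)$ \emph{algebraic in $R$} if it is a quotient of two polynomials in $R$, $y_1,\dots,y_m$, and finitely many fixed algebraic functions of $R$. The coefficients may be arbitrary holomorphic functions on $B$, and the denominator must have no zeros. Such a function can be written as $H(R,\kappa(b))$, where $H$ is algebraic and $\kappa(b)$ lists $b$ and the coefficients. For fixed $b$, it is an algebraic function of $R$ whose degree is bounded independently of $b$.

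Throughout this subsection, we assume that $h$ and $\mu$ are algebraic in $R$, that $\mu$ has no zeros, and that
\begin{equation}\label{eq:h}
\partial_bh\cdot\xi=\mu\,y\cdot\xi\qquad\text{for every vector $\xi$ tangent to $B$.}
\end{equation}
In words, for each $R$ the function $h$ has the same level sets on $B$ as the area. Our goal is to prove that $\dim B\le2$, so we may assume $\dim B\ge2$.

Let $T$ be the tangent space of $B$ at $b^*$, and let $f(R)$ be the linear form $\xi\mapsto y(R,b^*)\cdot\xi$ on $T$. By Observation~\ref{obs:indep}, these forms span the dual of $T$. Moving $R^*$ slightly, we may assume $f(R^*)\neq0$. By \eqref{eq:id} and \eqref{eq:h}, the differentials of $c$ and $h$ along $B$ are nonzero and proportional. After shrinking the domain, we therefore have
\[
c(R,b)=\Phi(R,h(R,b))
\]
for a holomorphic function $\Phi(R,\eta)$. Its partial derivatives, evaluated at $(R,h(R,b))$, are
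\begin{equation}\label{eq:Phi}
\Phi_\eta=\frac{2}{\mu R^2},\qquad \Phi_R=-\frac{2G}{R^3}-\Phi_\eta\,\partial_Rh .
\end{equation}
Both right-hand sides are algebraic in $R$.

\begin{lemma}\label{lem:alg}
$\Phi_R$ and $\Phi_\eta$ are algebraic functions of the two variables $(R,\eta)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be either function, and put $\eta^*=h(R^*,b^*)$. Let $B_0$ be the smooth hypersurface of $B$ on which $h(R^*,b)=\eta^*$. For $b\in B_0$, the curve $\Gamma_b\colon R\mapsto(R,h(R,b))$ passes through $(R^*,\eta^*)$. These curves fill an open set. Indeed, $f(R)$ is not parallel to $f(R^*)$ for some $R$, and then $h(R,\cdot)$ has nonzero differential on $B_0$.

By \eqref{eq:Phi}, the graph of $\varphi$ over $\Gamma_b$ is a branch of an irreducible algebraic space curve of degree at most $d$, where $d$ does not depend on $b$. Choose $\nu$ so large that $\binom{\nu+3}{3}>\binom{d\nu+2}{2}$. By linear algebra, there is a nonzero polynomial $P$ of degree at most $\nu$ such that $P(R,\eta,\varphi(R,\eta))$ vanishes to order greater than $d\nu$ at $(R^*,\eta^*)$. By B\'ezout's theorem, $P$ vanishes on each of the space curves. Hence, $P(R,\eta,\varphi(R,\eta))$ vanishes on an open set, and so identically.
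\end{proof}

\begin{lemma}\label{lem:core}
If $h$ and $\mu$ satisfy \eqref{eq:h}, then $\dim B\le2$.
\end{lemma}

\begin{proof}
Take $R_1,R_2$ in the disk with $f(R_1)$ and $f(R_2)$ independent, and define
\[
v(b)=\frac{G(R_2,b)}{R_2^2}-\frac{G(R_1,b)}{R_1^2}.
\]
Let $\xi\in T$ be a nonzero vector annihilated by $f(R_1)$ and $f(R_2)$. We claim that $\partial_bv\cdot\xi=0$ at $b^*$. By the implicit function theorem, $\xi$ is tangent to a complex arc $\gamma\subset B$ along which $h(R_1,\cdot)$ and $h(R_2,\cdot)$ are constant. We show that $v$ is constant on $\gamma$.

Write $h=H(R,\kappa(b))$, and let $Y$ be the Zariski closure of $\kappa(\gamma)$, which is irreducible. Some point of $\kappa(\gamma)$ is nonsingular in $Y$; let $Y_0$ be a small connected neighborhood of it in $Y$. A subarc of $\gamma$ maps into $Y_0$, and its image is still Zariski dense in $Y$. Since $b$ is part of $\kappa$, functions of $b$ are defined on $Y_0$.

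For each fixed $R$, the identity
\[
\partial_Rc(R,b)=\Phi_R(R,H)+\Phi_\eta(R,H)\,\partial_RH
\]
holds on $\kappa(\gamma)$. Both sides are algebraic in $\kappa$, by \eqref{eq:id} and Lemma~\ref{lem:alg}. By (F1), the identity holds on all of $Y_0$. Integrating from $R_1$ to $R_2$ gives
\[
c(R_2,b)-c(R_1,b)=\Phi(R_2,H(R_2,\kappa))-\Phi(R_1,H(R_1,\kappa))\qquad\text{on }Y_0.
\]
The functions $H(R_1,\kappa)$ and $H(R_2,\kappa)$ are constant on $\kappa(\gamma)$, so they are constant on $Y_0$ by (F1). Therefore, $v+\theta(R_2,b)-\theta(R_1,b)$ is constant on $Y_0$. By \eqref{eq:id}, both $v$ and $e^{\ii v}$ are then algebraic on $Y_0$, and (F2) shows that $v$ is constant there. It is thus constant on the subarc, and hence on $\gamma$. This proves the claim.

Write $\dot f$ for the derivative of $f$ in $R$. The vector $1/y$ restricts on $T$ to $\dot f/R$. By \eqref{eq:id}, the claim says that
\[
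f(R_1)\wedge f(R_2)\wedge\Bigl(\frac{\dot f(R_2)}{R_2}-\frac{\dot f(R_1)}{R_1}\Bigr)=0 .
\]
This is also true, trivially, when $f(R_1)$ and $f(R_2)$ are dependent. Divide by $(R_2-R_1)^2$ and let $R_2\to R_1$, to obtain $f\wedge\dot f\wedge\ddot f=0$ everywhere. An analytic curve with this property lies in a subspace of dimension at most two. Since $f$ spans the dual of $T$, we get $\dim B\le2$.
\end{proof}

\subsection{Small Primitives Do Not Reveal the Radius}

Fix $p\in\Sigma$. We work with germs at $p$ of holomorphic functions of $(b,b')\in\CC^{2m}$, and we regard $\Sigma$ as a complex hypersurface. On $\Sigma$, put $R=r(b)$ and $R'=\Delta-R=r(b')$. Let $y',G',\theta'$ be the analogues of $y,G,\theta$ for $(R',b')$. On $\Sigma$, we have $\theta=(1-G)/R^2$ and $\theta'=(1-G')/R'^2$.

\begin{definition}
Let $A$ be a ring of germs that contains $\CC[b,b']$ and is closed under partial derivatives. We call $A$ \emph{blind} if $R$ is transcendental over the ring of restrictions of $A$ to $\Sigma$.
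\end{definition}

\begin{lemma}\label{lem:base}
The polynomial ring $\CC[b,b']$ is blind.
\end{lemma}

\begin{proof}
For a constant $R_0$ near $R(p)$, the slice $\Sigma\cap\{R=R_0\}$ is locally a product $Z\times Z'$, where $Z=\{b:r(b)=R_0\}$ and $Z'=\{b':r(b')=\Delta-R_0\}$.

Suppose that a nonzero polynomial vanishes on $Z$. Then some open part of $Z$ is a piece of an algebraic hypersurface. There, $\theta=(1-G)/R_0^2$ and $e^{\ii\theta}$ are both algebraic, so $G$ is constant by (F2). Its gradient $2y-R_0^2/y$ is then parallel to the normal $y$ of $Z$. This forces all the $y_j^2$ to be equal, whereas the $b_j^2$ are distinct.

Thus, $Z$ is Zariski dense, and so are $Z'$ and $Z\times Z'$. If a polynomial $P(R,b,b')$ vanishes on $\Sigma$, then $P(R_0,\cdot,\cdot)=0$ for every such $R_0$, so $P=0$.
\end{proof}

\begin{lemma}\label{lem:inj}
No nonzero element of a blind ring vanishes on $\Sigma$.
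\end{lemma}

\begin{proof}
Suppose that $w$ does. Differentiating repeatedly in $b_1$, which is transverse to $\Sigma$, we may assume that $w$ vanishes to order exactly one. Its gradient on $\Sigma$ is then a nonzero multiple of the gradient of $\sigma$. Hence, $w_1=\partial w/\partial b_1$ and $w_2=\partial w/\partial b_2$ are nonzero on $\Sigma$, with $w_1/w_2=y_1/y_2$. This gives
\[
(R^2-b_1^2)\,w_2^2=(R^2-b_2^2)\,w_1^2\qquad\text{on }\Sigma .
\]
As $b_1^2\ne b_2^2$, this is a nontrivial polynomial equation for $R$, contradicting blindness.
\end{proof}

\begin{lemma}\label{lem:step}
Let $A$ be blind, let $u=(u_1,\dots,u_k)\in A^k$ with $k\le m-3$, and let $g$ be analytic near $u(p)$. Let $A^+$ be generated over $A$ by all the functions $g^{(\alpha)}(u)$, where $g^{(\alpha)}$ ranges over $g$ and its partial derivatives of all orders. Then $A^+$ is blind.
\end{lemma}

\begin{proof}
The chain rule shows that $A^+$ is closed under partial derivatives. Let $K$ be the fraction field of $A$. Treat $R$ for the moment as a new independent variable, with $R'=\Delta-R$, and set $F=K(R,y,y')$. This is a field of meromorphic germs in $(b,b',R)$, closed under all $2m+1$ partial derivatives.

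Substituting $R=r(b)$ and restricting to $\Sigma$ embeds $F$ in the field $M$ of meromorphic germs on $\Sigma$. Indeed, this map is injective on $A[R]$, by blindness and Lemma~\ref{lem:inj}. It remains injective on $A[R,y,y']$, which is a domain integral over $A[R]$.

Let $\mathcal D$ be the set of vector fields $D=\beta\cdot\partial_b+\beta'\cdot\partial_{b'}+\lambda\,\partial_R$, with coefficients in $F$, that satisfy
\begin{equation}\label{eq:D}
y\cdot\beta=-\lambda\,\frac{1-G}{R},\qquad
y'\cdot\beta'=\lambda\,\frac{1-G'}{R'},\qquad
Du_1=\dots=Du_k=0 .
\end{equation}
The first two equations say that $D$ is tangent to $\Sigma$, viewed as the graph $R=r(b)=\Delta-r(b')$. So $D$ acts on $M$, and this extends its action on $F$. Let $E\subset M$ be the common field of constants of $\mathcal D$. It contains the restriction of every $g^{(\alpha)}(u)$.

Let $K_0\supseteq K$ be the subfield of elements of $F$ that do not depend on $R$. Suppose first that $F\cap E\subseteq K_0$. By (F3), a basis of $E$ over $F\cap E$ stays independent over $F$. Expanding in this basis turns any polynomial equation for $R$ over $K_0[E]$ into equations over $K_0$, which must be trivial. The restriction of $A^+$ lies in $K_0[E]$, so $A^+$ is blind.

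Otherwise, there is an $h\in F$ with $\partial_Rh\ne0$ and $Dh=0$ for all $D\in\mathcal D$. We derive a contradiction. Let $U$ and $U'$ be the subspaces of $F^m$ spanned by the vectors $\partial_bu_l$ and by the vectors $\partial_{b'}u_l$, respectively. They are proper subspaces defined over $K$, so Observation~\ref{obs:indep} gives $y\notin U$ and $y'\notin U'$. Hence, we can solve \eqref{eq:D} with $\lambda=1$, $\beta\perp U$, and $\beta'\perp U'$. If both $\partial_bh\in U$ and $\partial_{b'}h\in U'$, this field would give $Dh=\partial_Rh\ne0$. By the symmetry between $(R,b)$ and $(R',b')$, we may therefore assume $\partial_bh\notin U$.

Every $\beta$ orthogonal to $U$ and to $y$ solves \eqref{eq:D} with $\lambda=0$ and $\beta'=0$, so it is orthogonal to $\partial_bh$. Consequently,
\[
\partial_bh=\mu\,y+\sum_l\tau_l\,\partial_bu_l
\qquad\text{with }\mu,\tau_l\in F\text{ and }\mu\ne0 .
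\]
This is an identity in the free variables $(b,b',R)$. Choose a point near $(p,R(p))$ at which $\mu$ and all the denominators are nonzero and the rank of $\partial_bu$ is maximal. Freeze $b'$ there, and let $B$ be the local level set of $u$ in the variables $b$. It is a manifold of dimension at least $m-k\ge3$. On $B$, the functions $h$ and $\mu$ are algebraic in $R$ and satisfy \eqref{eq:h}. This contradicts Lemma~\ref{lem:core}.
\end{proof}

We can now combine the lemmas into the main result.

\begin{theorem}\label{thm:main}
Let $n\ge8$. Every computation tree that decides whether two given cells intersect, in the stable-matching Voronoi diagram of $n$ sites with unit appetites, uses a primitive of size at least $\lfloor n/2\rfloor-3$. The same holds for every tree that computes the bounding radii.
\end{theorem}

\begin{proof}
Use the instances of Section~\ref{sec:geo} with $m=\lfloor n/2\rfloor-1$, adding one distant site if $n$ is odd. The site coordinates are affine functions of $(b,b')$. By Lemma~\ref{lem:touch}, a tree for the first problem distinguishes $\sigma>0$ from $\sigma<0$. By the proof of that lemma, so does a tree for the second, once we compare the sum of the radii of $s$ and $s'$ with $\Delta$.

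Suppose that all primitives have size at most $m-3$, and take the point $p$ from Lemma~\ref{lem:boundary}. We follow the path of $p$, maintaining a blind ring that contains all the values computed so far. We start with $\CC[b,b']$, by Lemma~\ref{lem:base}. Ring operations change nothing. For a simple root $z$ of a polynomial $P$, we adjoin $z$ and $1/P'(z)$. The ring stays closed under derivatives, and its restriction to $\Sigma$ grows only by algebraic elements, so it stays blind. For a primitive, we apply Lemma~\ref{lem:step}.

By Lemma~\ref{lem:boundary}, the final ring contains a nonzero function that vanishes on $\Sigma$. This contradicts Lemma~\ref{lem:inj}. Hence, some primitive has size at least $m-2=\lfloor n/2\rfloor-3$.
\end{proof}

\section{Lower Bound on the Running Time}\label{sec:time}

In this section, primitives may have any size and need only be differentiable on their open domains. The \emph{cost} of a node is the number of earlier values that it reads, and the cost of an input is the total along its path. Appetites are now part of the input.

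We adapt the strips and disks used in~\cite{BEGM} to obtain quadratically many faces. Let $\delta=1/(4m)$, and place \emph{column sites} at $(0,j\delta)$ for $0\le j\le2m$. Those with even $j$ get appetite $\pi(4m+4)^2$, so they grow at least until time $4m+4$. Among the column sites, the one with $j=2l-1$ is nearest to the points of the horizontal strip between the heights
\[
h_l^-=(2l-\tfrac32)\delta\quad\text{and}\quad h_l^+=(2l-\tfrac12)\delta .
\]
These $2m$ heights are distinct and lie in $(0,1/2)$.

For $1\le i\le m$, place a \emph{small site} at $(4i,0)$ with appetite $A_i$ close to $\pi$. Its cell is a whole disk of radius $r_i=\sqrt{A_i/\pi}$, which crosses every strip. Finally, give the $l$th odd column site an appetite $A'_l$ for which its bounding radius $R_l$ lies in $(4m+2,4m+3)$. Both of its neighbors in the column are still growing at that time. Its cell is therefore the part of its strip within distance $R_l$, minus the $m$ small disks. Thus,
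\[
A'_l=W_l(R_l)-\sum_i a_l(A_i),
\]
where $W_l(R_l)$ is the area of that part of the strip and $a_l(A_i)$ is the area of the $i$th small disk inside it. We let the $2m$ appetites $A_i,A_l'$ range over a small open box, and we fix all other inputs.

The derivative of $a_l$ is the fraction of the small circle that lies in the strip. Differentiating the last equation gives
\begin{equation}\label{eq:ratio}
\frac{\partial R_l/\partial A_i}{\partial R_l/\partial A'_l}
=\phi_{il},\qquad\text{where}\quad
\phi_{il}=\frac1\pi\Bigl(\arcsin\frac{h_l^+}{r_i}-\arcsin\frac{h_l^-}{r_i}\Bigr).
\end{equation}

\begin{lemma}\label{lem:angles}
The $m^2$ functions $\phi_{il}$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
Continue $r_i$ analytically along a loop that circles only $h_l^+$, and then along one that circles only $-h_l^+$. Each loop acts on $\arcsin(h_l^+/r_i)$ as a reflection, and the two reflections have different centers. All the other arcsines return to their original branches. The combined loop thus adds a nonzero constant to $\phi_{il}$ and fixes the other functions. A polynomial relation would persist under all these independent translations, so the polynomial would be zero.
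\end{proof}

\begin{theorem}
Every computation tree with differentiable primitives that outputs the bounding radii of $n$ sites with given appetites has worst-case cost at least $\lfloor(n-1)/3\rfloor^2$.
\end{theorem}

\begin{proof}
Take $m=\lfloor(n-1)/3\rfloor$, and place any spare sites far away. By Lemma~\ref{lem:angles}, the numbers $\phi_{il}$ are algebraically independent over $\mathbb Q$ at all points of the box outside a meager set. There are countably many leaves, so some leaf is reached by a nonmeager set $X$ of such points. This set is dense in some ball. Choose a point $x\in X$ in that ball.

On $X$, the path to this leaf computes the analytic functions $R_l$. Since $X$ is dense near $x$, the chain rule along the path gives their true partial derivatives at $x$. These are polynomials, with integer coefficients, in the first partial derivatives of the operations on the path, evaluated at their arguments. There is one such number for each value read. The field generated by the partial derivatives of the $R_l$ at $x$ therefore has transcendence degree at most the cost of the path. By \eqref{eq:ratio}, this field contains $m^2$ algebraically independent numbers.
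\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that exact stable-matching Voronoi diagrams need analytic primitives of linear size, whatever the running time, and that their radii need quadratic time, whatever the differentiable primitives. The first bound holds for a single bit of combinatorial information. By contrast, the algorithm of~\cite{BEGM} for polygonal distance functions uses only algebraic operations.

Neither theorem restricts approximation algorithms, and it would be interesting to know whether the radii can be approximated to high precision in near-linear time. We also leave open whether Theorem~\ref{thm:main} holds for primitives with only finitely many derivatives, and whether $\Omega(n)$ calls to large primitives are needed rather than just one. Finally, our argument depends on the transcendence of the radius, so it does not address the algebraic form of Hilbert's problem.

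\end{document}
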